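# A short proof of the Du–Fu realisation of quantum affine $\mathfrak{gl}_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du and Fu proved that the quantum loop algebra of $\mathfrak{gl}_n$ has a basis of Beilinson–Lusztig–MacPherson type on which the semisimple generators act by explicit formulas. We prove this directly from the defining relations of the double Ringel–Hall algebra. A count of subspaces gives the formulas, and two short lemmas deduce generation and triangularity from them. The homomorphism to the affine Schur algebras, which the original proof quotes, comes from counting periodic complexes of vector spaces in two ways.

## 1. Introduction

Beilinson, Lusztig and MacPherson [BLM] realised quantum $\mathfrak{gl}_n$ inside a product of $q$-Schur algebras. The affine analogue was conjectured in [DF10], proved at $v=1$ in [DDF, Ch. 6], and proved in general by Du and Fu [DF].

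**Previous proofs.** The proof in [DF] has three ingredients. Two have since been simplified.

1. *A formula for multiplication by a bidiagonal element of the affine Schur algebra.* Du and Fu compute in the affine Hecke algebra, using a length formula for double cosets. Fan and Li rederived the formula geometrically [FL1]. They also note a derivation from Chevalley generators in higher rank [FL2, Introduction]. Du and Zhao [DZ] proved the Hall algebra case by representation theory.
2. *Triangularity and generation.* These are quoted from [DDF, 3.7.3] and [DDX, 6.2]. Lai and Luo [LL] gave an elementary substitute. It uses a Bruhat-type order on matrices, an analysis of highest terms, and an algorithm that builds monomials diagonal by diagonal.
3. *A homomorphism from the quantum loop algebra to the affine Schur algebras.* This is quoted from [DDF, 3.6.3], where it is obtained by comparing an action on tensor space with that of Varagnolo and Vasserot [VV].

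**What is new.** The theorem is Du and Fu's. We prove all three ingredients, with the following simplifications.

- Ingredient 2 needs no Bruhat-type order and no monomial basis. Modulo terms that decrease a single integer, the positive generators do not see the lower triangular part of a matrix. This gives the triangular relation at once (§4).
- Ingredient 3 needs no tensor space. The cross relation of the double Hall algebra says that two ways of counting periodic complexes agree (§5).
- For ingredient 1 we count subspaces, as in [BLM, FL1], and claim no novelty for that idea. One bilinear form carries all the exponents, so both multiplication rules come from one calculation (§3).

We quote only the lattice description of the Schur algebra (§2.2) and the double Hall algebra description of the quantum loop algebra (§2.3). Both predate [DF] and underlie its proof too. A reader who accepts ingredient 3 as known, as [DF] does, can omit §5.

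## 2. Definitions and statement

### 2.1. Notation

Fix $n\ge2$. Vectors in $\mathbb Z^n$ are extended to $n$-periodic sequences. Matrices $X=(x_{ij})_{i,j\in\mathbb Z}$ satisfy $x_{i+n,j+n}=x_{ij}$ and have finitely many nonzero entries in each row. **In sums and products, $i$ runs over $1,\dots,n$ and the other matrix indices run over $\mathbb Z$.** Put
$$|\alpha|=\sum\alpha_i,\qquad \alpha\cdot\beta=\sum\alpha_i\beta_i,\qquad \alpha'_i=\alpha_{i+1},\qquad\langle\alpha,\beta\rangle=\alpha\cdot\beta-\alpha\cdot\beta'.$$

Write $X=X^++X^0+X^-$ for the strictly upper, diagonal and strictly lower parts, and put $X^\pm=X^++X^-$. Let $\delta_X$, $\operatorname{ro}X$, $\operatorname{co}X$ be the vectors of diagonal entries, row sums and column sums, and put $\sigma(X)=|\operatorname{ro}X|$. The matrix $\tilde X$ has entries $\tilde x_{ij}=x_{i-1,j}$, and $\tilde X^+$ means $(\tilde X)^+$. Define
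$$X\cdot Y=\sum x_{ij}y_{ij},\qquad h(X,Y)=\sum_{j>l}x_{ij}y_{il},\qquad d_X=\sum_{k\le i,\ j<l}x_{ij}x_{kl}.$$
Then
$$\operatorname{ro}X\cdot\operatorname{ro}Y=h(X,Y)+h(Y,X)+X\cdot Y.\tag{2.1}$$

Let $\Theta$ be the set of matrices with entries in $\mathbb N$. Let $\Theta^+,\Theta^-,\Theta^\pm$ be the subsets defined by $X=X^+$, $X=X^-$, $X=X^\pm$. For $\alpha\in\mathbb N^n$, the matrix $S_\alpha$ has $\alpha_i$ in position $(i,i+1)$ and zeros elsewhere.

We write $\binom mt_{q}$ for the Gaussian binomial, and
$${m\brack t}=v^{-t(m-t)}\binom mt_{v^2}=\prod_{s=1}^t\frac{v^{m-s+1}-v^{s-m-1}}{v^s-v^{-s}}.\tag{2.2}$$
This vanishes for $0\le m<t$. Binomials of vectors or matrices are products over the entries.

### 2.2. The Schur algebra

Let $q$ be a prime power and $r\ge0$. A *chain* is a sequence $L=(L_i)_{i\in\mathbb Z}$ of $\mathbb F_q[[z]]$-lattices in $\mathbb F_q((z))^r$ with $L_{i-1}\subseteq L_i$ and $L_{i-n}=zL_i$. Its *type* is given by $\lambda(L)_i=\dim L_i/L_{i-1}$.

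A chain $L'$ filters any quotient of lattices $\Lambda/\Lambda_0$ by the images of the $\Lambda\cap L'_j$. Call the sequence of dimensions of the graded pieces the *$L'$-profile* of $\Lambda/\Lambda_0$. By the modular law, these filtrations are compatible with subspaces and quotients, so profiles add in a tower of lattices. The *position* $\operatorname{pos}(L,L')$ is the matrix whose $i$th row is the $L'$-profile of $L_i/L_{i-1}$.

We use two standard facts [Lu, §1], [DDF, §3.1].

First, position identifies the $GL_r(\mathbb F_q((z)))$-orbits on pairs of chains with $\{A\in\Theta:\sigma(A)=r\}$. A pair in position $A$ is a direct sum of pairs of rank one. For $1\le i\le n$, exactly $a_{ij}$ of these are spanned by a vector that lies in $L_k$ iff $k\ge i$, and in $L'_k$ iff $k\ge j$. Thus $\operatorname{ro}A=\lambda(L)$, $\operatorname{co}A=\lambda(L')$, and inclusions between the two chains can be read from the support of $A$.

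Second, there is a $\mathbb Q(v)$-algebra $\mathcal S(n,r)$ with basis $\{e_A:\sigma(A)=r\}$ and the following product. The coefficient of $e_C$ in $e_Be_A$ is the polynomial in $v^2$ whose value at $v^2=q$ is
$$\#\{L':\operatorname{pos}(L,L')=B,\ \operatorname{pos}(L',L'')=A\},\qquad\text{where }\operatorname{pos}(L,L'')=C.$$
We may therefore check identities at $v=\sqrt q$, for all $q$, viewing $e_A$ as the characteristic function of an orbit. This is the algebra that [DF] defines through the Hecke algebra, with the same basis $e_A$ [VV, 7.4], [DDF, §3.2].

Put $[A]=v^{-d_A}e_A$ and $\mathcal S=\prod_r\mathcal S(n,r)$. For $A\in\Theta^\pm$, $\mathbf j\in\mathbb Z^n$ and $\lambda\in\mathbb N^n$, define elements of $\mathcal S$ by
$$A(\mathbf j,\lambda)=\sum_{\mu\in\mathbb N^n}v^{\mu\cdot\mathbf j}{\mu\brack\lambda}[A+\operatorname{diag}\mu],\qquad A(\mathbf j)=A(\mathbf j,\mathbf 0).$$
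Let $\mathcal V$ be the span of the $A(\mathbf j)$. Put $G^+_\alpha=S_\alpha(\mathbf0)$ and $G^-_\alpha={}^tS_\alpha(\mathbf0)$.

### 2.3. The quantum loop algebra

Consider nilpotent representations of the cyclic quiver with arrows $i\to i+1$, $i\in\mathbb Z/n$. For $A\in\Theta^+$, let $M(A)$ have $a_{ij}$ indecomposable summands with top at $i$ and length $j-i$. Its dimension vector is given by $\mathbf d(A)_i=\sum_{k\le i<l}a_{kl}$, with $i$ fixed. The Hall algebra $\mathfrak H$ over $\mathbb Q(v)$ has basis $\{u_A\}$ and product
$$u_Au_B=v^{\langle\mathbf d(A),\mathbf d(B)\rangle}\sum_C\varphi^C_{A,B}u_C.$$
Here the Hall polynomial $\varphi^C_{A,B}$ counts, at $v^2=q$, the subrepresentations of $M(C)$ isomorphic to $M(B)$ with quotient isomorphic to $M(A)$.

Drinfeld's algebra $\mathbf U=\mathbf U(\widehat{\mathfrak{gl}}_n)$ is isomorphic to the double Ringel–Hall algebra [DDF, Theorem 2.5.3]. It is generated by a copy $\{u_A^+\}$ of $\mathfrak H$, a copy $\{u_A^-\}$ of $\mathfrak H^{\rm op}$, and the Laurent monomials $K^{\mathbf j}$ in commuting elements $K_1,\dots,K_n$. It is spanned by the products $u_A^+u_B^-K^{\mathbf j}$. Put
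$$E_\alpha=v^{\alpha\cdot\alpha-|\alpha|}u^+_{S_\alpha},\qquad F_\alpha=v^{\alpha\cdot\alpha-|\alpha|}u^-_{S_\alpha},\qquad c_\gamma=\prod_i\prod_{s=1}^{\gamma_i}(1-v^{-2s})^{-1}.$$
The remaining defining relations are
$$K^{\mathbf j}u_A^\pm=v^{\pm\langle\mathbf d(A),\mathbf j\rangle}u_A^\pm K^{\mathbf j},\tag{R1}$$
$$\sum_{\gamma}c_\gamma v^{-\langle\gamma,\gamma\rangle}J_\gamma\,F_{\beta-\gamma}E_{\alpha-\gamma}=\sum_{\gamma}c_\gamma v^{-\langle\gamma,\gamma\rangle}J_\gamma^{-1}E_{\alpha-\gamma}F_{\beta-\gamma}.\tag{R2}$$
Here $\alpha,\beta\in\mathbb N^n$, the sums run over $\gamma\in\mathbb N^n$ with $\gamma\le\alpha$ and $\gamma\le\beta$, and
$$J_\gamma=v^{\langle\beta,\gamma\rangle-\langle\gamma,\alpha\rangle}\prod_i(K_iK_{i+1}^{-1})^{\gamma_i}.$$

This is the presentation of [DDF, §2.6] and [Fu, Lemma 2.1], written for the rescaled elements $E_\alpha,F_\beta$. Relation (R2) is the usual cross relation of a Drinfeld double, and $c_\gamma v^{-\langle\gamma,\gamma\rangle}$ is the Hopf pairing of $E_\gamma$ with $F_\gamma$.

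### 2.4. The theorem

Given a sign $\varepsilon$ and $T\in\Theta$, set
$$\begin{array}{llll}
X=T,&Y=\tilde T,&h_+(P,Q)=h(P,Q)&\text{if }\varepsilon=+,\\
X=\tilde T,&Y=T,&h_-(P,Q)=h(Q,P)&\text{if }\varepsilon=-.
\end{array}$$
Given also $\mathbf j$, define $\mathbf j_T\in\mathbb Z^n$ by
$$\nu\cdot\mathbf j_T=\nu\cdot\mathbf j+h_\varepsilon(\operatorname{diag}\nu,X-Y)\qquad\text{for all }\nu\in\mathbb Z^n.$$

**Theorem** ([DF, Theorems 1.1 and 4.4]). *The space $\mathcal V$ is a subalgebra of $\mathcal S$ with basis $\{A(\mathbf j):A\in\Theta^\pm,\ \mathbf j\in\mathbb Z^n\}$. It is generated by the elements $0(\mathbf j)$, $G^+_\alpha$, $G^-_\alpha$. There is an isomorphism $\mathbf U\to\mathcal V$ sending $K^{\mathbf j},E_\alpha,F_\alpha$ to these generators. The multiplication rules are*
$$0(\mathbf k)A(\mathbf j)=v^{\mathbf k\cdot\operatorname{ro}A}A(\mathbf j+\mathbf k),\qquad A(\mathbf j)0(\mathbf k)=v^{\mathbf k\cdot\operatorname{co}A}A(\mathbf j+\mathbf k),\tag{I}$$
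$$G^\varepsilon_\alpha A(\mathbf j)=\sum_{T\in\Theta,\ \operatorname{ro}T=\alpha}v^{h_\varepsilon(C-X,\,X-Y)+\mathbf j\cdot(\delta_Y-\delta_X)}{C\brack X^\pm}\,C(\mathbf j_T,\delta_X),\tag{II}$$
*where $C=A+X^\pm-Y^\pm$, and terms in which $C$ has a negative entry are omitted.*

The two cases of (II) are rules (2) and (3) of [DF, Proposition 4.2]. We match the notation at the end of §3.

## 3. The multiplication rules

We begin with three observations.

**(a)** Left multiplication by $[\operatorname{diag}\lambda]$ fixes $[A]$ if $\lambda=\operatorname{ro}A$ and kills it otherwise. The same holds on the right with $\operatorname{co}A$. This gives (I).

**(b)** The characters $\mu\mapsto v^{\mu\cdot\mathbf j}$ of $\mathbb N^n$ are distinct, hence linearly independent. So the $A(\mathbf j)$ form a basis of $\mathcal V$. By (2.2), ${\mu\brack\lambda}$ is a linear combination of these characters. So $A(\mathbf j,\lambda)$ is a combination of elements $A(\mathbf k)$ with the same $A$.

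**(c)** The linear map $\tau:[A]\mapsto[{}^tA]$ is an anti-automorphism. Indeed, exchanging the two chains shows that $e_A\mapsto e_{{}^tA}$ is one. The part of $d_A$ with $k<i$ is invariant under transposition, and the rest is $h(A,A)$. Hence (2.1) gives
$$d_A-d_{{}^tA}=\tfrac12(\operatorname{ro}A\cdot\operatorname{ro}A-\operatorname{co}A\cdot\operatorname{co}A),$$
and rescaling each $e_A$ by $v$ to this power is an automorphism.

**Lemma 1.** *Let $V$ be a finite-dimensional $\mathbb F_q$-space with an increasing filtration $(V_j)$ whose graded pieces have dimensions $w_j+z_j$. The number of subspaces $H$ whose graded pieces have dimensions $w_j$ is*
$$q^{\sum_{j>l}w_jz_l}\prod_j\binom{w_j+z_j}{w_j}_q.$$

*Proof.* This is the standard Schubert cell count. Given $H\cap V_{j-1}$, first choose the image of $H\cap V_j$ in $V_j/V_{j-1}$. Its lifts are parametrised by the linear maps from this $w_j$-dimensional image to $V_{j-1}/(H\cap V_{j-1})$, which has dimension $\sum_{l<j}z_l$. ∎

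**Proposition 2.** *For $A\in\Theta$,*
$$G^\varepsilon_\alpha[A]=\sum_T v^{h_\varepsilon(P,\,X-Y)}{P+X\brack X}[P+X],$$
*where $T\in\Theta$ satisfies $\operatorname{ro}T=\alpha$ and $P:=A-Y\ge0$.*

*Proof.* Fix $(L,L'')$ in position $C$. The chains $L'$ for which $B=\operatorname{pos}(L,L')$ is upper bidiagonal ($\varepsilon=+$) or lower bidiagonal ($\varepsilon=-$) arise by choosing periodic lattices
$$L_{i-1}\subseteq\Lambda_i\subseteq L_i$$
and setting $L'_i=\Lambda_i$ or $L'_i=\Lambda_{i+1}$, respectively. The $n$ subspaces $\Lambda_i/L_{i-1}$ are arbitrary, because $zL_i\subseteq L_{i-1}$, and they can be chosen independently.

Let the $i$th rows of $W$ and $Z$ be the $L''$-profiles of $\Lambda_i/L_{i-1}$ and $L_i/\Lambda_i$. Then $C=W+Z$. By Lemma 1, the number of choices with given $W,Z$ is
$$v^{2h(W,Z)+W\cdot Z}{C\brack W}.$$
Row $i$ of $B$ consists of the two adjacent entries $(\operatorname{ro}W)_i$ and $(\operatorname{ro}Z)_i$, so $d_B=\operatorname{ro}W\cdot\operatorname{ro}Z$. By (2.1), the number of choices times $v^{-d_B}$ is
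$$v^{h(W,Z)-h(Z,W)}{C\brack W}.\tag{3.1}$$

Define $P$ and $T$ by $(P,X)=(W,Z)$ if $\varepsilon=+$, and by $(P,X)=(Z,W)$ if $\varepsilon=-$. The profile of $\Lambda_i/\Lambda_{i-1}$ is row $i$ of $W+\tilde Z$. So in both cases
$$C=P+X,\qquad \operatorname{pos}(L',L'')=P+Y.$$
Also, $[B]$ occurs in $G^\varepsilon_\alpha$ exactly when $\operatorname{ro}T=\alpha$. The exponent in (3.1) is $h_\varepsilon(P,X)-h_\varepsilon(X,P)$.

To pass from $e_A,e_C$ to $[A],[C]$, we multiply by $v^{d_{P+X}-d_{P+Y}}$. Expand $d_{P+T}-d_{P+\tilde T}$. We have $d_T=d_{\tilde T}$, and the mixed terms cancel except for those with $k=i$. This leaves $h(T,P)-h(P,\tilde T)$. Thus, for either sign,
$$d_{P+X}-d_{P+Y}=h_\varepsilon(X,P)-h_\varepsilon(P,Y).$$
The total exponent is $h_\varepsilon(P,X-Y)$. ∎

**Proof of (II).** Apply Proposition 2 to $A+\operatorname{diag}\mu$, multiply by $v^{\mu\cdot\mathbf j}$, and sum over $\mu$. With $\nu=\mu+\delta_X-\delta_Y$ and $C$ as in (II), we have $P+X=C+\operatorname{diag}\nu$. The binomial becomes ${C\brack X^\pm}{\nu\brack\delta_X}$, and the exponent becomes
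$$\mu\cdot\mathbf j+h_\varepsilon(P,X-Y)=h_\varepsilon(C-X,X-Y)+\mathbf j\cdot(\delta_Y-\delta_X)+\nu\cdot\mathbf j_T.$$
The condition $P\ge0$ says that $C\ge X^\pm$ and $\nu\ge\delta_X$, and it implies $\mu\ge0$. For all other $C\ge0$ and $\nu\ge0$ the binomial vanishes. Summing over $\nu\in\mathbb N^n$ gives (II). ∎

**Comparison with the notation of [DF].** The $i$th entry of $\mathbf j_T-\mathbf j$ is $\sum_{l<i}(t_{il}-t_{i-1,l})$ for $\varepsilon=+$, and $\sum_{l>i}(t_{i-1,l}-t_{il})$ for $\varepsilon=-$, as in [DF]. Du and Fu use the binomial
$$\binom{C}{X^\pm}_{v^{-2}}=v^{-Q\cdot X}{C\brack X^\pm},\qquad Q=A-Y^\pm.$$
Since $C-X=Q-X^0$, the exponent that goes with it is
$$\bigl(h_\varepsilon(Q,X)+Q\cdot X\bigr)-h_\varepsilon(Q,Y)-h_\varepsilon(X^0,X)+h_\varepsilon(X^0,Y)+\mathbf j\cdot(\delta_Y-\delta_X).$$
Term by term, for $\varepsilon=+$ this is
$$\begin{aligned}&\sum_{j\ge l,\,j\ne i}(a_{ij}-t_{i-1,j})t_{il}-\sum_{j>l,\,j\ne i+1}(a_{i+1,j}-t_{ij})t_{il}\\&\qquad-\sum_{l<i}t_{ii}t_{il}+\sum_{l\le i}t_{i+1,i+1}t_{il}+\mathbf j\cdot(\delta_{\tilde T}-\delta_T),\end{aligned}$$
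and for $\varepsilon=-$ it is
$$\begin{aligned}&\sum_{l\ge j,\,j\ne i}(a_{ij}-t_{ij})t_{i-1,l}-\sum_{l>j,\,j\ne i}(a_{ij}-t_{ij})t_{il}\\&\qquad-\sum_{l>i+1}t_{i,i+1}t_{il}+\sum_{l>i}t_{i-1,i}t_{il}+\mathbf j\cdot(\delta_T-\delta_{\tilde T}).\end{aligned}$$
The third sum cancels the terms $t_{ij}t_{il}$ of the second sum with $j=i$ in the first case, and with $j=i+1$ in the second. What remains is exactly $f_{A,T}$ and $f'_{A,T}$ of [DF].

## 4. Generation and triangularity

Put $\|A\|=\sum|i-j|\,a_{ij}$, and let $\mathcal V_{<m}$ be the span of the $A(\mathbf j)$ with $\|A^-\|<m$. By (II) and (b), $\mathcal V$ is stable under left multiplication by $G^+_\alpha$.

**Lemma 3.** *Each $\mathcal V_{<m}$ is stable under left multiplication by $G^+_\alpha$. For $A\in\Theta^+$ and $N\in\Theta^-$,*
$$G^+_\alpha\,(A+N)(\mathbf0)\equiv\sum_Tv^{h(C-T,\,T-\tilde T)}{C\brack T}(C+N)(\mathbf0)\pmod{\mathcal V_{<\|N\|}}.\tag{4.1}$$
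*Here $T\in\Theta^+$ satisfies $\operatorname{ro}T=\alpha$ and $\tilde T^+\le A$, and $C=T+(A-\tilde T^+)$. In particular, the coefficients do not depend on $N$.*

*Proof.* In (II) with $\varepsilon=+$, the lower part $N$ of the matrix changes to $N+T^--\tilde T^-$. This decreases $\|N\|$ by $\sum_{j\le i}t_{ij}\ge0$. The first claim follows, and only $T\in\Theta^+$ can contribute to (4.1).

For such $T$ we have $\delta_T=0$, and $T-\tilde T$ vanishes below the diagonal. Hence $h(N,T-\tilde T)=0$ and $h(\operatorname{diag}\nu,T-\tilde T)=0$. So $N$ drops out of the exponent, and $\mathbf j_T=\mathbf j=\mathbf0$. Finally, ${C+N\brack T}={C\brack T}$, and the term is absent or zero unless $C\ge T$. ∎

For $N=0$, congruence (4.1) is an equality. The next lemma is known [VV, DDX]; its proof splits a representation into its top and its radical.

**Lemma 4.** *For $D\in\Theta^+$, the element $D(\mathbf0)$ lies in the algebra generated by the $G^+_\alpha$.*

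*Proof.* We use induction on $\|D\|$ and, for fixed $\|D\|$, downward induction on $\sigma(D)\le\|D\|$. We have $0(\mathbf0)=1$, so let $D\neq0$. Apply (4.1) with
$$N=0,\qquad\alpha=\operatorname{ro}D,\qquad A=\tilde D^+.$$
Here $\|A\|=\|D\|-|\alpha|<\|D\|$. Every $C$ that occurs satisfies
$$\|C\|=\|A\|+|\alpha|=\|D\|,\qquad \sigma(C)=\sigma(D)+\sigma(A-\tilde T^+).$$
So $\sigma(C)>\sigma(D)$ unless $\tilde T^+=\tilde D^+$. In that case $T$ and $D$ agree outside the first superdiagonal and have the same row sums, so $T=D$. This term is $D(\mathbf0)$, with coefficient $1$. The induction hypothesis covers $A(\mathbf0)$ and all the other terms. ∎

**Corollary 5.** *The products $A(\mathbf0)\,N(\mathbf0)\,0(\mathbf j)$, for $A\in\Theta^+$, $N\in\Theta^-$, $\mathbf j\in\mathbb Z^n$, form a basis of $\mathcal V$.*

*Proof.* Fix $N$. By Lemma 3, the linear map
$$\operatorname{span}\{A(\mathbf0):A\in\Theta^+\}\longrightarrow\mathcal V/\mathcal V_{<\|N\|},\qquad A(\mathbf0)\longmapsto(A+N)(\mathbf0),$$
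commutes with left multiplication by each $G^+_\alpha$. By Lemma 4, it commutes with left multiplication by each $A(\mathbf0)$. Evaluating at $1$ gives $A(\mathbf0)N(\mathbf0)\in(A+N)(\mathbf0)+\mathcal V_{<\|N\|}$. By (I),
$$A(\mathbf0)\,N(\mathbf0)\,0(\mathbf j)\in v^{\mathbf j\cdot\operatorname{co}(A+N)}(A+N)(\mathbf j)+\mathcal V_{<\|N\|}.$$
Now use (b) and induction on $\|N\|$. ∎

The last ingredient is [DDF, Theorem 3.6.3], which we reprove in §5.

**Proposition 6.** *There is an algebra homomorphism $\zeta:\mathbf U\to\mathcal S$ sending $K^{\mathbf j},E_\alpha,F_\alpha$ to $0(\mathbf j),G^+_\alpha,G^-_\alpha$. It sends $u^+_A$ and $u^-_A$ to nonzero multiples of $A(\mathbf0)$ and ${}^tA(\mathbf0)$.*

**Proof of the Theorem.** The basis statement and the rules were proved in §3. By Corollary 5, $\zeta$ sends the spanning family $(u_A^+u_B^-K^{\mathbf j})$ of $\mathbf U$ to a basis of $\mathcal V$. So $\zeta$ is injective with image $\mathcal V$, and $\mathcal V$ is a subalgebra. Generation follows from Corollary 5, Lemma 4, and the image of Lemma 4 under $\tau$. ∎

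## 5. Proof of Proposition 6

### The Hall relations and (R1)

This part follows the idea of [VV, 7.6]. Suppose that $L'_i\subseteq L_i$ for all $i$. The spaces $L_i/L'_i$, with the maps induced by inclusion, form a nilpotent representation $L/L'$ of the cyclic quiver; here $z$ identifies the indices $i+n$ and $i$.

Let $A\in\Theta^+$. By the decomposition into pairs of rank one, $\operatorname{pos}(L,L')$ has the form $A+\operatorname{diag}\mu$ exactly when $L'\subseteq L$ and $L/L'\cong M(A)$. In that case $\lambda(L)_i-\lambda(L')_i=\mathbf d(A)_i-\mathbf d(A)_{i-1}$, so
$$(\lambda(L)-\lambda(L'))\cdot x=\langle\mathbf d(A),x\rangle\qquad(x\in\mathbb Z^n).\tag{5.1}$$
Let $\theta_A$ be the function equal to $v^{|\mathbf d(A)|-\lambda(L)\cdot\mathbf d(A)}$ on these pairs and zero elsewhere. Since $d_{A+\operatorname{diag}\mu}=d_A+\mu\cdot\mathbf d(A)$ and $\mu=\lambda(L)-\operatorname{ro}A$,
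$$A(\mathbf0)=v^{\operatorname{ro}A\cdot\mathbf d(A)-d_A-|\mathbf d(A)|}\,\theta_A.$$
In particular, $G^+_\alpha=v^{\alpha\cdot\alpha-|\alpha|}\theta_{S_\alpha}$.

Chains between $L''$ and $L$ correspond to subrepresentations of $L/L''$. Together with (5.1), this gives
$$\theta_A\theta_B=v^{\langle\mathbf d(A),\mathbf d(B)\rangle}\sum_C\varphi^C_{A,B}\theta_C,\qquad 0(\mathbf j)\,\theta_A=v^{\langle\mathbf d(A),\mathbf j\rangle}\theta_A\,0(\mathbf j).$$
Define $\zeta(u_A^+)=\theta_A$, $\zeta(u_A^-)=\tau(\theta_A)$ and $\zeta(K^{\mathbf j})=0(\mathbf j)$. Since $\tau$ is an anti-automorphism fixing $0(\mathbf j)$, only (R2) remains to be checked.

### The cross relation (R2)

Apply Proposition 2 to the products on the two sides. On the left, $T$ must have the form $S_\rho+\operatorname{diag}(\beta-\gamma-\rho)$. On the right, it must have the form $\operatorname{diag}\rho+S_{\alpha-\gamma-\rho}$. In both cases, with $\kappa=\gamma+\rho$, the resulting matrix is
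$$C=S_{\alpha-\kappa}+{}^tS_{\beta-\kappa}+\operatorname{diag}m$$
for some $m\in\mathbb N^n$.

Fix $C$, and hence $\kappa$ and $m$. Recall that a prime shifts indices by one. The coefficients of $[C]$ in $G^-_{\beta-\gamma}G^+_{\alpha-\gamma}$ and $G^+_{\alpha-\gamma}G^-_{\beta-\gamma}$ are, respectively,
$$v^{\rho\cdot\rho'-\rho\cdot m}{m'\brack\rho}\qquad\text{and}\qquad v^{\rho\cdot\rho'-\rho\cdot m'}{m\brack\rho}.$$
Since $(\operatorname{ro}C)_i=m_i+(\alpha-\kappa)_i+(\beta-\kappa)_{i-1}$, the element $\zeta(J_\gamma)$ multiplies $[C]$ by
$$v^{\gamma\cdot(m-m')+\gamma\cdot\rho'-\rho\cdot\gamma'}.$$
Collecting exponents, the coefficients of $[C]$ on the left and right of (R2) are
$$v^{\kappa\cdot(\kappa'-m)}\sum_{\gamma+\rho=\kappa}c_\gamma v^{-\gamma\cdot(\gamma+m')}{m'\brack\rho}\,q^{\gamma'\cdot(m'-\rho)}$$
and
$$v^{\kappa\cdot(\kappa'-m')}\sum_{\gamma+\rho=\kappa}c_\gamma v^{-\gamma\cdot(\gamma+m)}{m\brack\rho}\,q^{\gamma\cdot(m'-\rho')}.$$

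Let $R(m,\rho)$ be the number of $n$-tuples of linear maps $\mathbb F_q^{m_i}\to\mathbb F_q^{\kappa_i}$ of ranks $\rho_i$. Choosing the kernels and then injections of the quotients gives
$$R(m,\rho)=\binom m\rho_q\,q^{\kappa\cdot\rho}\,\frac{c_\gamma}{c_\kappa}=\frac{v^{\kappa\cdot(\kappa+m)}}{c_\kappa}\;c_\gamma v^{-\gamma\cdot(\gamma+m)}{m\brack\rho}.$$
After we remove the common factor $c_\kappa v^{\kappa\cdot(\kappa'-\kappa-m-m')}$, the required equality is
$$\sum_{\gamma+\rho=\kappa}R(m',\rho)\,q^{\gamma'\cdot(m'-\rho)}=\sum_{\gamma+\rho=\kappa}R(m,\rho)\,q^{\gamma\cdot(m'-\rho')}.\tag{5.2}$$

Both sides count the $n$-periodic complexes
$$\cdots\longrightarrow\mathbb F_q^{m_i}\xrightarrow{\ f_i\ }\mathbb F_q^{\kappa_i}\xrightarrow{\ g_i\ }\mathbb F_q^{m_{i+1}}\longrightarrow\cdots,\qquad g_if_i=0,\quad f_{i+1}g_i=0.$$

- Choose the $g_i$ first, of ranks $\rho_i$. Then $f_{i+1}$ is any map $\operatorname{coker}g_i\to\ker g_{i+1}$. These spaces have dimensions $m_{i+1}-\rho_i$ and $\gamma_{i+1}$, which gives the left side.
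- Choose the $f_i$ first, of ranks $\rho_i$. Then $g_i$ is any map $\operatorname{coker}f_i\to\ker f_{i+1}$. These spaces have dimensions $\gamma_i$ and $m_{i+1}-\rho_{i+1}$, which gives the right side.

This proves (5.2), and with it Proposition 6. ∎

**Remarks.**

1. The link between the cross relation and polynomial identities appears in [DDF, §3.9]. There it is used in the other direction, to deduce identities from the existence of $\zeta$.
2. Like [DF], we used the cyclic quiver with $n\ge2$, but §§3–5 do not need this restriction. For $n=1$, relations (R1) and (R2) say that the three generating subalgebras commute, and $\mathfrak H$ is a polynomial algebra on the semisimple classes [Mac, Ch. II]. So the algebra of §2.3 is again the quantum loop algebra, and the theorem holds.
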